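# A short proof that metric spanners can be made resilient to degree-bounded edge faults

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biniaz, De Carufel, Maheshwari and Smid showed that any $t$-spanner with $m$ edges of a finite metric space extends to a graph with at most $(4f-1)m$ edges that has stretch $(8f+2)t$ after the failure of any edge set of maximum degree $f$. A separate argument gave stretch $3t$ for $f=1$. We prove both results, for the same graph, by one short induction, and improve $8f+2$ to $6f+1$. The induction reduces the problem to paths with at most $2f+1$ edges, so no charging argument is needed.

## 1. Known results and what is new

Let $(S,|\cdot|)$ be a metric space with $n$ points. We write $xy$ for the pair $\{x,y\}$. In a graph $X$ on $S$, the edge $xy$ has length $|xy|$, and $\delta_X$ denotes shortest-path distance. The length of a path $P$ is $|P|$. The complete graph on $S$ is $K_S$.

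A graph $G'$ on $S$ is a *$t$-spanner* if $\delta_{G'}(p,q)\le t|pq|$ for all $p,q$. A graph $G=(S,E)$ is an *$f$-faulty-degree $t$-spanner* if, for every $F\subseteq E$ of maximum degree at most $f$,
$$\delta_{G\setminus F}(p,q)\le t\cdot\delta_{K_S\setminus F}(p,q)\qquad\text{for all }p,q\in S.$$

Bodwin, Haeupler and Parter [2] introduced this fault model for general weighted graphs. They obtained stretch $2k-1$ with $O_k(f^{1-1/k}n^{1+1/k})$ edges. Bodwin and Lopez [3] proved unconditionally that this is optimal for fixed $k$. For metric spaces, Biniaz, De Carufel, Maheshwari and Smid [1] gave the following transformation of an arbitrary spanner.

**The construction of [1].** Let $G'=(S,E')$ be a $t$-spanner with $m$ edges, and let $f$ be an integer with $1\le f\le (n-1)/2$. For each $xy\in E'$, let $D_{xy}$ consist of $x$, $y$, and the $2f-1$ other points $z$ with the smallest values of $|xz|+|zy|$. Ties are broken arbitrarily. Form $G=(S,E)$ by joining each of $x$ and $y$ to every other point of $D_{xy}$, for every $xy\in E'$.

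**Theorem.** *The graph $G$ has at most $(4f-1)m$ edges and is an $f$-faulty-degree $Kt$-spanner, where*
$$K=3\ \text{ if } f=1,\qquad K=6f+1\ \text{ if } f\ge2 .$$

**Previous proofs.** Theorem 2 of [1] is this statement with $K=8f+2$. Its proof, which the authors call "long and quite intricate", takes five lemmas. It treats long paths of $G'$ by charging detours to overlapping subpaths, and short paths by a different argument. Theorem 1 of [1] gives $K=3$ for $f=1$ by an independent analysis with four cases, one of which splits again. I know of no other proof of either theorem. Examples in [1] show that, for this graph, the factor $3$ is tight and linear dependence on $f$ is unavoidable.

**What is new.** We use induction over paths of $G'$ whose *two endpoints* do not form a failed pair, regardless of which edges on the path have failed. Such a path splits into two paths of the same kind, unless every interior vertex forms a failed pair with an endpoint. In that case the degree bound leaves at most $2f$ interior vertices.

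This removes the long-path argument entirely. For $f=1$, the same step leaves only one nontrivial configuration, a path with three edges. The better constant comes from estimating each detour from both ends of the path and averaging.

**What is borrowed.** The count (R) below and the comparison (D) are used in [1] in slightly different forms. Bounding all detours on a short path through the set $D$ of its first edge is an idea from [1, Lemma 6]. Our three-edge calculation condenses Case 2 of [1, Lemma 1]. No result of [1] is assumed.

## 2. Proof of the theorem

Each edge of $G'$ contributes at most $1+2(2f-1)=4f-1$ edges to $G$. This gives the size bound.

Fix $F\subseteq E$ of maximum degree at most $f$, and write $\delta=\delta_{G\setminus F}$. Call a point $z$ a *relay* for $x,y$ if $xz\notin F$ and $zy\notin F$. These pairs need not be edges of $G$. Since $F$ has no loops, $x$ and $y$ are themselves relays exactly when $xy\notin F$. We use two observations.

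> **(R)** For any $x,y$, every set of $2f+1$ points contains a relay for $x,y$.

Indeed, a point that is not a relay is an $F$-neighbour of $x$ or $y$, and there are at most $2f$ of those.

> **(D)** If $xy\in E'$ and $z\in S$ is any relay for $x,y$, then $\delta(x,y)\le|xz|+|zy|$.

If $z\in D_{xy}$, then $x,z,y$ is a path in $G\setminus F$, after omitting any repeated point. If $z\notin D_{xy}$, use instead a relay $c\in D_{xy}$, which exists by (R). By the definition of $D_{xy}$, we have $|xc|+|cy|\le|xz|+|zy|$.

**Claim.** *If $P$ is a path in $G'$ between distinct points $p,q$, and $pq\notin F$, then $\delta(p,q)\le K|P|$.*

The Claim implies the theorem. Taking $P$ to be a shortest path gives $\delta(p,q)\le Kt|pq|$ for every edge $pq$ of $K_S\setminus F$. Now sum along any path of $K_S\setminus F$.

**Proof of the Claim.** We use induction on the number of edges of $P$. Put $L=|P|$.

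*Reduction to short paths.* If $pq\in E$, then $\delta(p,q)=|pq|\le L$. This covers the base case. If some interior vertex of $P$ is a relay for $p,q$, cut $P$ there and apply the induction hypothesis to both parts. So we may assume that

$$pq\notin E,\ \text{ and every interior vertex of $P$ is an $F$-neighbour of $p$ or $q$.}\tag{$*$}$$

In particular, $P$ has at least $2$ and at most $2f+1$ edges. Let $pa$ be its first edge and $bq$ its last.

*Each edge costs at most $3L$.* Let $xy$ be an edge of $P$, with $x$ before $y$. By (R), the set $D_{pa}$ contains a relay $z$ for $x,y$. Since $pq\notin E$, we have $q\notin D_{pa}$, so
$$|pz|+|za|\le|pq|+|qa|\le 2L.$$
By (D) and the triangle inequality,
$$\delta(x,y)\le |xz|+|zy|\le 2L+|px|+|ay|.\tag{1}$$
The same argument with $D_{bq}$, which does not contain $p$, gives
$$\delta(x,y)\le 2L+|xb|+|yq|.\tag{2}$$

The points $p,x,b$ occur in this order on $P$, possibly with repetitions, and so do $a,y,q$. Hence $|px|+|xb|\le L$ and $|ay|+|yq|\le L$. Averaging (1) and (2) gives $\delta(x,y)\le 3L$.

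For the end edges, (1) gives $\delta(p,a)\le2L$ and (2) gives $\delta(b,q)\le 2L$. Summing over the edges of $P$,
$$\delta(p,q)\le 2\cdot 2L+(2f-1)\cdot 3L=(6f+1)L.$$
This completes the induction for $K=6f+1$. The argument is valid for every $f\ge1$, so it already proves Theorem 2 of [1].

*The constant $3$ for $f=1$.* Now take $K=3$, so that $F$ is a matching, and again assume $(*)$. Then $P$ has at most three edges, and no edge between two interior vertices lies in $F$. If at most one end edge lies in $F$, the bounds on the end edges give $\delta(p,q)\le 2L+L$.

Otherwise $P=(p,a,b,q)$ with $pa,bq\in F$. Write $D_{ab}=\{a,b,c\}$. Both $p$ and $q$ were candidates for $c$, so
$$|ac|+|cb|\le\tfrac12\bigl(|pa|+|aq|+|pb|+|bq|\bigr)\le L.\tag{3}$$
By symmetry, assume $c\ne q$. Then $c$ is a relay for $b,q$, and (D) gives
$$\delta(b,q)\le|bc|+|cq|\le|bq|+2|cb|.\tag{4}$$
We also have
$$\delta(p,b)\le|pa|+2|ac|+|ab|.\tag{5}$$
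If $c=p$, this holds because $pb\in E\setminus F$. If $c\ne p$, then $c$ is a relay for $p,a$, so we apply (D) to $pa$ and then follow the edge $ab$.

Adding (4) and (5), and using (3), gives $\delta(p,q)\le L+2L=3L$. ∎

## 3. The other two constructions of [1]

The proof of the theorem is complete. For completeness, we show that (R) also gives the two remaining theorems of [1]. These are the arguments of [1] restated with relays, which removes their case distinctions. The constructions adapt those of [4] and [5].

In each case, fix $F$ and define $\delta$ as before. To prove stretch $\tau$, it suffices to show $\delta(p,q)\le\tau|pq|$ whenever $pq\notin F$. We use induction on $|pq|$, which takes finitely many values. The case $p=q$ is trivial.

### Well-separated pairs ([1, Theorem 3])

Let $\varepsilon>0$ and $s=2+4/\varepsilon$. Suppose we are given $m$ pairs $\{A,B\}$ of subsets of $S$ such that:

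- the distance between $A$ and $B$ is at least $s\cdot\max(\operatorname{diam}A,\operatorname{diam}B)$;
- any two distinct points lie on opposite sides of some pair.

For each pair, choose $A'\subseteq A$ and $B'\subseteq B$ with $2f+1$ points each, taking the whole set if it is smaller. Add all edges between $A'$ and $B'$.

*The resulting graph, which has at most $(2f+1)^2m$ edges, is an $f$-faulty-degree $(1+\varepsilon)$-spanner.*

**Proof.** Let $p\in A$, $q\in B$ and $pq\notin F$. Choose a relay $p'\in A'$ for $p,q$: take $p'=p$ if $p\in A'$, and otherwise use (R). Since $p'q\notin F$, we can likewise choose a relay $q'\in B'$ for $p',q$.

None of $pp'$, $p'q'$, $q'q$ lies in $F$, and $p'q'$ is an edge of the graph. Also $|pp'|,|q'q|\le|pq|/s<|pq|$. By induction,
$$\delta(p,q)\le (1+\varepsilon)\frac{2|pq|}{s}+\Bigl(1+\frac2s\Bigr)|pq|=(1+\varepsilon)|pq|.\qquad ∎$$

### Yao and Θ graphs ([1, Theorem 4])

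Let $S\subset\mathbb R^d$ and $0<\theta<\pi/4$. Cover $\mathbb R^d$ by $N$ cones with apex $0$ and angular diameter at most $\theta$. For fixed $d$ one can take $N=O(\theta^{1-d})$ [6, Chapter 5].

For each $p\in S$ and each cone $C$, join $p$ to the first $2f+1$ points of $S\setminus\{p\}$ in $C+p$, or to all of them if there are fewer. In the Yao graph, points are ordered by distance from $p$. In the Θ graph, they are ordered by their projections onto a fixed ray from $p$ in $C+p$.

*Both graphs, which have at most $(2f+1)Nn$ edges, are $f$-faulty-degree $\tau$-spanners for $\tau=1/(\cos\theta-\sin\theta)$.*

For fixed $d$ and $\varepsilon$, a small enough $\theta$ thus gives stretch $1+\varepsilon$ with $O(fn)$ edges.

**Proof.** Let $pq\notin F$. If $pq$ is an edge, we are done. Otherwise $p$ has $2f+1$ neighbours preceding $q$ in a cone that contains $q$. By (R), one of them, $r$, is a relay for $p,q$. Under either ordering, $|pr|\cos\theta\le|pq|$.

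Let $\alpha=\angle rpq\le\theta$. Projecting $r$ onto the line $pq$ gives
$$|rq|\le|pr|\sin\alpha+\bigl|\,|pq|-|pr|\cos\alpha\,\bigr|.$$
The right side is at most the larger of
$$|pq|-(\cos\theta-\sin\theta)|pr|\qquad\text{and}\qquad(\cos\theta+\sin\theta)|pr|-|pq|.$$
The first is at least the second, because $|pr|\cos\theta\le|pq|$. Thus $|rq|\le|pq|-|pr|/\tau<|pq|$. By induction,
$$\delta(p,q)\le|pr|+\tau|rq|\le\tau|pq|.\qquad ∎$$
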